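\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}
\newcommand{\EC}{\textnormal{\textsc{Edge Coloring}}}
\newcommand{\CSP}{\textnormal{\textsc{Binary CSP}}}
\newcommand{\UI}{\textnormal{\textsc{Unary Inequalities}}}
\newcommand{\cls}[1]{\textnormal{\textsf{#1}}}
\newcommand{\tw}{\cls{tw}}
\newcommand{\pw}{\cls{pw}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\lat}{lat}
\DeclareMathOperator{\mon}{mon}

\title{Computing Edge Colorings on\\Bounded-Treewidth Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

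\begin{document}
\maketitle

\begin{abstract}
The \emph{chromatic index} of a multigraph is the least number of matchings that partition its edges.
For simple graphs, it can be computed in linear time for every fixed treewidth, and the same is true for multigraphs of treewidth two.
We classify the problem on multigraphs of arbitrary treewidth $\tw$.
We first show that it can be solved in time $n^{O(2^{\tw})}\cdot L^{O(1)}$, where $n$ is the number of vertices and $L$ is the length of the input with all multiplicities written in binary.

Our main result is that the dependence of the exponent on the treewidth cannot be avoided, in contrast to simple graphs.
Even if parallel edges are listed one by one, the problem is \cls{XALP}-complete parameterized by treewidth and \cls{XNLP}-complete parameterized by pathwidth.
In particular, it is $\cls{W}[t]$-hard for every $t$.
Moreover, unless $\cls{FPT}=\cls{W}[1]$, it cannot be solved in time $f(\pw)N^{o(\pw)}$ on multigraphs of size $N$ and pathwidth $\pw$.
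\end{abstract}

\section{Introduction}

A \emph{$q$-edge-coloring} of a multigraph assigns one of $q$ colors to every edge so that edges with a common endpoint are colored differently.
The least possible $q$ is the \emph{chromatic index} $\chi'$.
It is bounded from below by the maximum degree $\Delta$, and also by the fractional chromatic index $\chi'_f$, which can be computed in polynomial time.

For simple graphs, Vizing's theorem gives $\chi'\le\Delta+1$.
For multigraphs, the Goldberg--Seymour conjecture, proved by Chen, Jing, and Zang~\cite{CJZ}, gives $\chi'\le\max\{\Delta+1,\lceil\chi'_f\rceil\}$.
So only two values are ever possible.
Nevertheless, the \EC\ problem (given a multigraph and a number $q$, decide whether a $q$-edge-coloring exists) is \cls{NP}-hard.
This was shown by Holyer~\cite{Holyer} for $q=3$, and by Leven and Galil~\cite{LG} for every fixed $q\ge3$.

Parallel edges arise whenever edge coloring is used for scheduling: the vertices are machines, and the multiplicity of $uv$ is the number of time slots that $u$ and $v$ have to spend together.
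In this setting, the natural input is a simple graph with a number on each edge.
Algorithms that are polynomial in this succinct encoding are known, for example, for approximating $\chi'$~\cite{SS} and for computing it exactly when the maximum degree is large compared to the order and the multiplicities~\cite{CFS}.

On simple graphs of bounded treewidth, \EC\ is well understood.
Bodlaender~\cite{Bod90} gave a polynomial-time algorithm whose exponent grows with the treewidth $\tw$.
Zhou, Nakano, and Nishizeki~\cite{ZNN} improved this to linear time for every fixed $\tw$, so the problem is fixed-parameter tractable (\cls{FPT}).
Their algorithm relies on the fact that a simple graph with $\Delta\ge2\tw$ satisfies $\chi'=\Delta$.
Nothing of this kind holds for multigraphs: a triangle with equal multiplicities needs $3\Delta/2$ colors.

What happens on multigraphs of bounded treewidth?
For treewidth two, Seymour~\cite{Seymour} proved that $\chi'=\lceil\chi'_f\rceil$, and Marcotte~\cite{Marcotte} extended this to multigraphs with neither $K_{3,3}$ nor $K_5-e$ as a minor.
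Linear-time algorithms for treewidth two were given by Zhou, Suzuki, and Nishizeki~\cite{ZSN} and by Fernandes and Thomas~\cite{FT}.
However, the equality already fails for the Petersen graph, which has treewidth four.
For general $\tw$, Bodlaender's method carries over to multigraphs and takes time $(q+1)^{2^{O(\tw)}}n^{O(1)}$.
This leaves two questions that, to the best of our knowledge, have not been answered.
Is the problem polynomial for fixed $\tw$ when the multiplicities, and hence $q$, are exponentially large?
And is it fixed-parameter tractable, as it is on simple graphs, at least when they are small?

The answer to the first question is positive.

\begin{theorem}\label{thm:alg}
The chromatic index of an $n$-vertex multigraph of treewidth $\tw$ can be computed in time $n^{O(2^{\tw})}\cdot L^{O(1)}$, where $L$ is the length of the input with multiplicities written in binary.
\end{theorem}

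Our main result answers the second question in the negative, unless $\cls{FPT}=\cls{W}[1]$.
In fact, we identify the complexity class of the problem.
The classes \cls{XNLP}~\cite{BGNS} and \cls{XALP}~\cite{BGJPP} capture dynamic programming on path and tree decompositions with tables of size $N^{f(k)}$.
Hardness for either of them implies $\cls{W}[t]$-hardness for all $t$.

\begin{theorem}\label{thm:complete}
On multigraphs whose edges are listed explicitly, \EC\ is \cls{XALP}-complete parameterized by treewidth and \cls{XNLP}-complete parameterized by pathwidth.
Both statements hold even for $q=\Delta$.
\end{theorem}

The reduction increases the width only linearly, which gives an explicit lower bound on the exponent.

\begin{theorem}\label{thm:lb}
Unless $\cls{FPT}=\cls{W}[1]$, there is no computable function $f$ for which \EC\ can be solved in time $f(\pw)N^{o(\pw)}$, where $\pw$ is the pathwidth and $N$ is the number of vertices plus the number of edges counted with multiplicity.
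\end{theorem}

We do not use the Exponential-Time Hypothesis, which was recently reported to be false (see~\cite{Molter}).
Note that Theorems~\ref{thm:alg} and~\ref{thm:lb} do not determine the optimal exponent: they place it between $\Omega(\tw)$ and $O(2^{\tw})$.

\subsection{Our Techniques}

\paragraph{The algorithm.}
Colors are interchangeable, so at a bag $X$ it suffices to record, for every $A\subseteq X$, how many colors have been used on exactly the vertices of $A$.
This goes back to Bodlaender~\cite{Bod90}.
To obtain $O(2^{\tw})$ in the exponent, we process join nodes with a second dynamic program, as Agrawal, Marx, Neuen, and Slusallek~\cite{AMNS} do for square colorings.

The real task is to make $q$ polynomial in $n$ first.
We show that a matching with large weight in some \emph{fractional} coloring can safely be used as a color class.
The reason is that a lattice point lying deep inside a face of the perfect matching cone is a sum of perfect matchings.
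We prove this by descending along a chain of faces.
Lov\'asz's theorem on the matching lattice~\cite{Lovasz} shows that parity is the only obstacle to moving to the next face.
We round again in every face, so the errors add up instead of multiplying, and polynomial depth is enough.

\paragraph{The lower bound.}
A hardness proof has to send a large number through a separator of constant size.
As in the lower bound of~\cite{AMNS}, we represent a number by a count of colors and express an equation by two opposite inequalities.
The difficulty is that edge coloring offers very little control: a color is seen by only two vertices per edge, and any two colors can be exchanged along an alternating path.

We store a bit in a pair of edges, which is \emph{closed} if both edges have the same color~\cite{Holyer}.
Suppose that many pairs each have one edge at $u$ and one edge at $v$.
A closed pair behaves like an edge $uv$.
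So if we join $u$ and $v$ to a third vertex by many parallel edges, the resulting triangle bounds the number of closed pairs.
Thus three vertices enforce an inequality on any number of bits.

It remains to synchronize many bits.
Here $q$ is large, so the usual gadgets must have width independent of $q$.
We use a chain of $q-2$ weighted copies of Holyer's seven-vertex component.
It passes along a statement of the form ``this color belongs to that set'' while the set grows from $1$ to $q-1$ colors.
At one end the statement says that two colors are equal, and at the other end it says that two colors are different.

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} fixes the notation and collects the results that we cite.
Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}, and Theorems~\ref{thm:complete} and~\ref{thm:lb} are proved in Section~\ref{sec:lb}.

\section{Preliminaries}\label{sec:prelim}

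\paragraph{Basics.}
We write $[q]=\{1,\dots,q\}$.
A \emph{multigraph} is a pair $(G,\mu)$, where $G$ is a simple graph with $n$ vertices and $m$ edges and $\mu\colon E(G)\to\ZZ_{\ge0}$ gives the multiplicities.
We identify a set of edges with its incidence vector.
So $(G,\mu)$ is $q$-edge-colorable if and only if $\mu$ is a sum of $q$ matchings of $G$, some of which may be empty.
For a vertex set $U$, let $\delta(U)$ be the set of edges with exactly one end in $U$.
For a vector $x$, let $x(\delta(U))$ be the sum of its entries on these edges.

\paragraph{Tree decompositions.}
A \emph{tree decomposition} of $G$ is a tree with a bag $X_t\subseteq V(G)$ for each node $t$, such that each edge lies in a bag and the bags containing any fixed vertex form a nonempty subtree.
Its \emph{width} is $\max_t|X_t|-1$.
It is a \emph{path decomposition} if the tree is a path.
The treewidth and pathwidth of $(G,\mu)$ are the minimum widths of such decompositions of $G$.
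Every clique is contained in some bag.

\paragraph{Complexity classes.}
For input size $N$ and parameter $k$, the class \cls{XNLP} consists of the problems solvable nondeterministically in time $f(k)N^{O(1)}$ and space $f(k)\log N$, with $f$ computable.
The class \cls{XALP} consists of those solvable by an alternating machine in the same space with a computation tree of size $f(k)N^{O(1)}$~\cite{BGJPP}.
Completeness refers to parameterized logspace reductions.
As usual, a decomposition is part of the input in these statements and its width is the parameter.
Bounds of the form $o(k)$ are meant effectively.

\paragraph{Matchings.}
Let $H$ be a graph with an even, positive number of vertices, and let $h\ge2$ be an upper bound on both $|V(H)|$ and $|E(H)|$.
A vector $x\in\mathbb{R}^{E(H)}$ is \emph{regular} if $x(\delta(\{v\}))$ has the same value $d(x)$ for all vertices $v$.
The \emph{slack functions} are the following linear functions on regular vectors:
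\[x\mapsto x_e\quad(e\in E(H)),\qquad x\mapsto x(\delta(U))-d(x)\quad(U\subseteq V(H),\ |U|\text{ odd}).\]
Let $K$ be the cone generated by the perfect matchings of $H$.
By Edmonds' theorem~\cite{Edmonds}, $K$ is the set of regular vectors on which all slack functions are nonnegative.
On a perfect matching, a slack function $s$ takes a value in $\{0,\dots,h\}$.
Hence
\begin{equation}\label{eq:slack}
0\le s(x)\le h\cdot d(x)\qquad\text{for all }x\in K.
\end{equation}

A \emph{face} $F$ of $K$ is obtained by setting some slack functions to zero, and it is generated by the perfect matchings it contains.
We write $\lin(F)$, $\lat(F)$, and $\mon(F)$ for the real, the integer, and the nonnegative integer combinations of these matchings.
A slack function is \emph{tight on $F$} if it vanishes on all of $F$.
We use three known results.

\begin{theorem}[see {\cite{Schrijver} and \cite[Section 2]{ST}}]\label{thm:laminar}
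For every face $F$ of $K$, there are a set $Z$ of edges and a laminar family $\mathcal L$ of odd vertex sets such that a perfect matching $M$ lies in $F$ if and only if $M\cap Z=\emptyset$ and $|M\cap\delta(U)|=1$ for all $U\in\mathcal L$.
\end{theorem}

\begin{theorem}[Lov\'asz~\cite{Lovasz}]\label{thm:lovasz}
Consider a connected graph in which every edge lies in a perfect matching.
If an integer vector $x$ is a real combination of perfect matchings, then $2x$ is an integer combination of perfect matchings.
\end{theorem}

Parallel edges are allowed here, as the difference of two parallel edges is a difference of two perfect matchings.

\begin{theorem}[\cite{Edmonds,GLS}]\label{thm:frac}
Given $(G,\mu)$ and $q\ge1$ in binary, one can decide in polynomial time whether $\mu=\sum_i\lambda_iM_i$ for some matchings $M_i$ and rationals $\lambda_i\ge0$ with $\sum_i\lambda_i=q$.
If so, one can find such a representation with at most $m+1$ terms.
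\end{theorem}

\section{Algorithm for Multigraphs of Bounded Treewidth}\label{sec:alg}

The algorithm has two phases, which are described by the following lemmas.
The first one does not need any assumption on the treewidth.

\begin{lemma}\label{lem:reduce}
There is a polynomial-time algorithm that, given $(G,\mu)$ and $q\ge1$ in binary, either correctly reports that $(G,\mu)$ is not $q$-edge-colorable, or outputs $\mu'$ and $q'=O((n+m)^{10})$ such that $(G,\mu)$ is $q$-edge-colorable if and only if $(G,\mu')$ is $q'$-edge-colorable.
All values of $\mu'$ are at most $q'$.
\end{lemma}

\begin{lemma}\label{lem:dp}
Given a tree decomposition of width $k$ with polynomially many nodes, \EC\ can be solved in time $(q+1)^{O(2^k)}n^{O(1)}$ for $q\ge1$.
\end{lemma}

Let us first see how they combine.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We compute an optimal tree decomposition in time $2^{O(\tw^3)}n$~\cite{Bod96}.
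We then determine $\chi'$ by binary search over $q\le\sum_e\mu(e)$, which takes $O(L)$ steps.
In each step we apply Lemma~\ref{lem:reduce}, and then Lemma~\ref{lem:dp} with $q'=n^{O(1)}$.
\end{proof}

\subsection{Reducing the Multiplicities}

We work with $H$, $h$, and $K$ as in Section~\ref{sec:prelim}.
The first step is to extend Theorem~\ref{thm:lovasz} to faces by the standard technique of contracting tight cuts.

\begin{lemma}\label{lem:even}
Let $F$ be a face of $K$.
Every vector in $\lin(F)$ whose entries are even integers belongs to $\lat(F)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:laminar}, it is enough to prove the following for a graph $H$, possibly with parallel edges, and a laminar family $\mathcal L$ of odd sets.
Let $\mathcal N$ be the set of perfect matchings that meet $\delta(U)$ exactly once for every $U\in\mathcal L$.
Then every even vector $x$ in the span of $\mathcal N$ is an integer combination of $\mathcal N$.

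We use induction on $|V(H)|$.
We may assume that $\mathcal N\neq\emptyset$, and we delete all edges that lie in no member of $\mathcal N$.
We need a simple fact:
\begin{itemize}
\item[$(*)$] Two nonempty finite integer sequences with the same sum are the row sums and the column sums of some integer matrix.
\end{itemize}

First suppose that no $U\in\mathcal L$ satisfies $3\le|U|\le|V(H)|-3$.
Then $\mathcal N$ consists of all perfect matchings.
If $H$ is connected, we apply Theorem~\ref{thm:lovasz} to $x/2$.
Otherwise, we split $H$ into two nonempty parts with no edge between them.
By induction, the restriction of $x$ to each part is an integer combination of its perfect matchings, and in both combinations the coefficients sum to $d(x)$.
The matrix from $(*)$ gives the required coefficient for the union of each pair of matchings.

Now let $U\in\mathcal L$ satisfy $3\le|U|\le|V(H)|-3$.
Let $H_1$ and $H_2$ be obtained by contracting $U$ and $V(H)\setminus U$, respectively, to a single vertex.
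The members of $\mathcal L$ inside $U$ form a laminar family of odd sets in $H_2$, and the remaining members give such a family in $H_1$.
Define $\mathcal N_1$ and $\mathcal N_2$ accordingly.
The members of $\mathcal N$ are exactly the unions $M_1\cup M_2$ where $M_1\in\mathcal N_1$ and $M_2\in\mathcal N_2$ use the same edge of $\delta(U)$.
So the restriction of $x$ to $H_i$ lies in the span of $\mathcal N_i$, and by induction it is an integer combination of $\mathcal N_i$.
For each $e\in\delta(U)$, both $\mathcal N_1$ and $\mathcal N_2$ have members containing $e$, and their coefficients sum to $x_e$ on both sides.
Applying $(*)$ for each $e$ gives an integer combination of $\mathcal N$ that equals $x$.
\end{proof}

Call a vector $w\in F\cap\lat(F)$ \emph{small in $F$} if $d(w)\le h$.
By Carath\'eodory's theorem, every $x\in F$ is a nonnegative combination of at most $h$ perfect matchings in $F$.
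Rounding down the coefficients shows that
\begin{equation}\label{eq:round}
\text{every }x\in F\cap\lat(F)\text{ equals }y+w\text{ with }y\in\mon(F)\text{ and }w\text{ small in }F.
\end{equation}
The next lemma provides one fixed stock of matchings that absorbs every small vector.

\begin{lemma}\label{lem:stock}
For every face $F$ of dimension $r$, there is $b_F\in\mon(F)$ with $d(b_F)\le6rh^5$ such that $w+b_F\in\mon(F)$ for every $w$ that is small in $F$.
\end{lemma}

\begin{proof}
We use induction on $r$.
For $r=0$, take $b_F=0$.
For $r\ge1$, the pointed cone $F$ has a facet $F'=\{x\in F\mid s(x)=0\}$, where $s$ is a slack function that is not tight on $F$.
It has dimension $r-1$, and $\lin(F')=\{x\in\lin(F)\mid s(x)=0\}$.
Fix a perfect matching $M_0\in F$ with $\sigma:=s(M_0)\ge1$.
Let $p$ be the sum of $r-1\le h$ perfect matchings that form a basis of $\lin(F')$.
Every slack function that is not tight on $F'$ has value at least $1$ on $p$.

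Consider the group homomorphism
\[\pi\colon\lat(F)\to\ZZ_{2\sigma}\times\ZZ_2^{E(H)},\qquad \pi(x)=(s(x)\bmod2\sigma,\ x\bmod2).\]
The target group has order at most $2h\cdot2^h\le2^{2h}$, and adding a new generator to a subgroup at least doubles its order.
So there are perfect matchings $M_1,\dots,M_g\in F$ with $g\le2h$ whose images generate the image of $\pi$.
We set
\[b_F:=2\sigma\sum_{i=1}^gM_i+5h^4p+b_{F'}.\]
Then $d(b_F)\le4h^2+5h^5+6(r-1)h^5\le6rh^5$.

Let $w$ be small in $F$.
The order of every element of the target group divides $2\sigma$.
So we can choose integers $0\le c_i<2\sigma$ such that $w_1:=w+\sum_{i=1}^gc_iM_i$ satisfies $\pi(w_1)=0$.
Thus $w_1\in F$ has even entries, and $s(w_1)=2\sigma j$ for an integer $j\ge0$.
Since $d(w_1)\le h+4h^2\le5h^2$, Equation~\eqref{eq:slack} gives $2j\le5h^3$.

The vector $w_2:=w_1-2jM_0$ has even entries and lies in $\lin(F')$.
By Lemma~\ref{lem:even}, $w_2\in\lat(F')$.
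Every slack function has value at least $-2jh\ge-5h^4$ on $w_2$, and those that are tight on $F'$ vanish on $w_2$.
Hence $w_2+5h^4p\in F'\cap\lat(F')$.
By~\eqref{eq:round}, this vector equals $y+w'$ with $y\in\mon(F')$ and $w'$ small in $F'$.
Altogether,
\[w+b_F=\sum_{i=1}^g(2\sigma-c_i)M_i+2jM_0+y+(w'+b_{F'}),\]
and the last term lies in $\mon(F')$ by induction.
\end{proof}

\begin{corollary}\label{cor:deep}
Let $x\in\lat(F)$, and suppose that $s(x)\ge6h^7$ for every slack function $s$ that is not tight on $F$.
Then $x\in\mon(F)$.
\end{corollary}

\begin{proof}
The dimension of $F$ is at most $h$, so $s(b_F)\le6h^7$ for every $s$ by~\eqref{eq:slack}.
Hence $x-b_F\in F\cap\lat(F)$.
Write $x-b_F=y+w$ as in~\eqref{eq:round}.
Then $x=y+(w+b_F)\in\mon(F)$.
\end{proof}

We can now show that a matching of large fractional weight may be used as a color class.

\begin{lemma}\label{lem:peel}
Let $x\in\mon(K)$, and let $M$ be a perfect matching with $x-7h^9M\in K$.
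Then $x-M\in\mon(K)$.
\end{lemma}

\begin{proof}
Let $D:=6h^7+h$.
We start with a list of perfect matchings with sum $x$, and write $y$ for the sum of the current list.
As long as some slack function satisfies $0<s(y)<D$, we delete all matchings on which $s$ is positive.
Each round deletes fewer than $D$ matchings and lowers the dimension of the span of the list.
So there are at most $h$ rounds, and in the end
\[s(y)\ge s(x)-h^2D>s(x)-7h^9\qquad\text{for every slack function }s.\]

Let $F$ be the face defined by the slack functions that vanish on the final $y$.
All remaining matchings lie in $F$.
If $s(M)\ge1$, then $s(x)\ge7h^9$ and therefore $s(y)>0$.
So $M\in F$ as well, and $y-M\in\lat(F)$.
If $s$ is not tight on $F$, then $s(y)\ge D$ and hence $s(y-M)\ge6h^7$.
By Corollary~\ref{cor:deep}, $y-M$ is a sum of perfect matchings.
Adding back the deleted matchings gives $x-M$.
\end{proof}

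\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
We apply Theorem~\ref{thm:frac}.
If no representation exists, we report that there is no coloring.
Otherwise, we obtain $\mu=\sum_i\lambda_iM_i$ with at most $m+1$ terms.
Let $h:=2(n+m)$ and $a_i:=\max\{0,\lfloor\lambda_i\rfloor-7h^9\}$.
We output
\[\mu':=\mu-\sum_ia_iM_i=\sum_i(\lambda_i-a_i)M_i\qquad\text{and}\qquad q':=q-\sum_ia_i=\sum_i(\lambda_i-a_i).\]
This takes polynomial time, and $0\le\mu'(e)\le q'\le(m+1)(7h^9+1)$ for all $e$.

\smallskip\noindent(\textbf{Correctness.})
A $q'$-edge-coloring of $(G,\mu')$ extends to a $q$-edge-coloring of $(G,\mu)$ by using each $M_i$ for $a_i$ new colors.
For the converse, let $H$ consist of two copies of $G$ together with an edge between the two copies of each vertex.
For $x\in\mathbb{R}^{E(G)}$ and a number $p$, let $\Phi(x,p)$ be the vector that equals $x$ on both copies and equals $p-x(\delta(\{v\}))$ on the edge between the copies of $v$.
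The map $\Phi$ is linear, we have $d(\Phi(x,p))=p$, and $\Phi(M,1)$ is a perfect matching of $H$ for every matching $M$ of $G$.
Therefore $x$ is a sum of $p$ matchings of $G$ if and only if $\Phi(x,p)\in\mon(K)$; for the backward direction, restrict to one copy.

Suppose that $\Phi(\mu,q)\in\mon(K)$.
We subtract each $\Phi(M_i,1)$ exactly $a_i$ times, one at a time.
The current vector is always a nonnegative combination of the vectors $\Phi(M_j,1)$.
Just before we subtract $\Phi(M_i,1)$, its coefficient is larger than $7h^9$.
By Lemma~\ref{lem:peel}, we stay in $\mon(K)$, and so $\Phi(\mu',q')\in\mon(K)$.
\end{proof}

\subsection{Dynamic Programming}\label{sec:dp}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
We root the decomposition and duplicate nodes so that each node has at most two children, and a node with two children has the same bag as both of them.
For each edge $uv$ of $G$, we pick a node whose bag contains $u$ and $v$, and insert above it a new node with the same bag.
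This node gets a second child, again with the same bag, whose only child is a leaf with bag $\{u,v\}$.
We assign $uv$ to this leaf.
Let $E_t$ be the set of edges assigned to leaves in the subtree of $t$.

A \emph{partial coloring} at $t$ is a sequence of matchings $M_1,\dots,M_q\subseteq E_t$ whose sum is the restriction of $\mu$ to $E_t$.
Its \emph{profile} $\rho$ assigns to each $A\subseteq X_t$ the number of colors $c$ for which $M_c$ covers exactly the vertices $A$ of $X_t$.
We compute the set $D[t]$ of all profiles bottom-up, and accept if this set is nonempty at the root.

\paragraph{Leaf:}
If no edge is assigned to $t$, the only profile has $\rho(\emptyset)=q$.
If $uv$ is assigned to $t$, the only profile has $\rho(\{u,v\})=\mu(uv)$ and $\rho(\emptyset)=q-\mu(uv)$, and there is none if $\mu(uv)>q$.

\paragraph{One child $t'$:}
No vertex of $X_t\setminus X_{t'}$ is incident to an edge of $E_t=E_{t'}$.
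So $D[t]$ consists of the functions $\rho(A)=\sum_{A'\cap X_t=A}\rho'(A')$ for $\rho'\in D[t']$.

\paragraph{Two children $t',t''$:}
We have $\rho\in D[t]$ if and only if there are $\rho'\in D[t']$, $\rho''\in D[t'']$, and nonnegative integers $\eta(A',A'')$, one for each pair of disjoint sets $A',A''\subseteq X_t$, such that for all $A\subseteq X_t$,
\begin{equation}\label{eq:join}
\sum_{A''}\eta(A,A'')=\rho'(A),\qquad\sum_{A'}\eta(A',A)=\rho''(A),\qquad\sum_{A'\cup A''=A}\eta(A',A'')=\rho(A).
\end{equation}
Indeed, a partial coloring at $t$ gives $\eta$ by counting the colors that cover $A'$ in $E_{t'}$ and $A''$ in $E_{t''}$.
Conversely, given $\eta$, we rename the colors of a partial coloring at $t''$ so that exactly $\eta(A',A'')$ colors behave in this way.
Every vertex incident to both $E_{t'}$ and $E_{t''}$ lies in $X_t$.
So the union of the two matchings of each color is a matching.

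\smallskip\noindent(\textbf{Running Time.})
There are at most $(q+1)^{2^{k+1}}$ profiles per node.
For each triple $(\rho,\rho',\rho'')$, the system~\eqref{eq:join} has at most $3\cdot2^{k+1}$ equations and $3^{k+1}$ unknowns, with coefficients in $\{0,1\}$ and right-hand sides at most $q$.
Following~\cite{AMNS}, we process the unknowns one by one and store all attainable vectors of left-hand sides with entries at most $q$.
This takes time $(q+1)^{O(2^k)}$.
\end{proof}

The same recurrences give the membership part of Theorem~\ref{thm:complete}.

\begin{corollary}\label{cor:member}
With explicitly listed edges, \EC\ is in \cls{XALP} parameterized by treewidth and in \cls{XNLP} parameterized by pathwidth.
\end{corollary}

\begin{proof}
We may assume that $q\le N$.
Then a profile or a table $\eta$ takes $O(3^k\log N)$ bits.
We guess a profile at the root and walk down the tree.
At each node, we guess the profiles of the children and, if needed, the table $\eta$, and we check the recurrence.
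At nodes with two children, we branch universally.
The computation tree has size $f(k)N^{O(1)}$.
If we start from a path decomposition rooted at one end, then the second child of every such node only represents a single edge.
Its profile can be checked directly, so no universal branching is needed.
\end{proof}

\section{Lower Bound for Multigraphs of Bounded Treewidth}\label{sec:lb}

We now prove Theorems~\ref{thm:complete} and~\ref{thm:lb}.

\subsection{The Source and Intermediate Problems}

Our starting point is the following problem.

\defproblem{Binary CSP}{A graph $\Gamma$, a domain $[N_v]$ for each vertex $v$ with $N_v$ in unary, and a relation $R_{uv}\subseteq[N_u]\times[N_v]$ for each edge $uv$.}{Are there values $a_v\in[N_v]$ such that $(a_u,a_v)\in R_{uv}$ for every edge $uv$?}

\begin{theorem}[\cite{BGJPP,BGNS}]\label{thm:csp}
\CSP\ is \cls{XALP}-hard parameterized by the treewidth of $\Gamma$, and \cls{XNLP}-hard parameterized by its pathwidth.
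This holds already for the special case \textsc{List Coloring}.
\end{theorem}

For Theorem~\ref{thm:lb}, we use \textsc{Hitting Set}, which asks for at most $k$ elements of a universe that together meet every set in a given family.

\begin{theorem}[Chen, Huang, Kanj, and Xia~\cite{CHKX}]\label{thm:hs}
Unless $\cls{FPT}=\cls{W}[1]$, \textsc{Hitting Set} cannot be solved in time $f(k)N^{o(k)}$ for any computable $f$, where $N$ is the input size.
\end{theorem}

The intermediate problem is a system of inequalities over \emph{literals}, that is, over variables $x\in\{0,1\}$ and their negations $\bar x=1-x$.

\defproblem{Unary Inequalities}{Inequalities of the form $\sum_\ell a_\ell\,\ell\le\kappa$, where $\ell$ ranges over a set of literals, the $a_\ell$ are positive integers written in unary, and $0\le\kappa\le\sum_\ell a_\ell$.}{Is there an assignment that satisfies all inequalities?}

The \emph{constraint graph} of an instance has the inequalities as vertices, and two of them are adjacent if they share a variable.

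\subsection{Combining the Reductions}

The proof consists of two reductions.
Each of them receives a tree decomposition and outputs a new one, which is a path decomposition if the given one is.
Both run in logarithmic space, and hence in polynomial time.

\begin{lemma}\label{lem:first}
\CSP\ with a decomposition of $\Gamma$ of width $k$ reduces to \UI\ with a decomposition of the constraint graph of width at most $8k+13$.
\end{lemma}

\begin{lemma}\label{lem:second}
\UI\ with a decomposition of the constraint graph of width $k$ reduces to \EC\ with explicitly listed edges, $q=\Delta$, and a decomposition of width at most $3k+29$.
\end{lemma}

Before proving the lemmas, we derive the two theorems from them.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Hardness follows from Theorem~\ref{thm:csp} and Lemmas~\ref{lem:first} and~\ref{lem:second}.
Membership is Corollary~\ref{cor:member}.
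\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We write a \textsc{Hitting Set} instance as a \CSP\ instance.
There are vertices $s_1,\dots,s_k$ whose domain is the universe.
For each set $S$ of the family, there is a vertex $y_S$ with domain $[k]\times S$.
The relation between $y_S$ and $s_i$ says that if $y_S$ takes a value $(i,a)$, then $s_i$ takes the value $a$.
The two instances are equivalent, and the bags $\{s_1,\dots,s_k,y_S\}$ form a path decomposition of width $k$.
Lemmas~\ref{lem:first} and~\ref{lem:second} give an equivalent \EC\ instance of polynomial size and pathwidth at most $24k+68$.
So the claim follows from Theorem~\ref{thm:hs}.
\end{proof}

\subsection{From Binary CSP to Unary Inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:first}]
We may assume that all domains and relations are nonempty.
By duplicating nodes, we may also assume that the tree has maximum degree at most three, and that every edge of $\Gamma$ is assigned to its own node, whose bag contains both ends.

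For each node $t$, each $v\in X_t$, and each $a\in[N_v]$, we create a variable $x_{t,v,a}$.
If the edge $uv$ is assigned to $t$, we also create a variable $y_{t,a,b}$ for each $(a,b)\in R_{uv}$.
We impose the following equations.
\begin{enumerate}[label=(\roman*)]
\item $\sum_ax_{t,v,a}=1$ for each node $t$ and each $v\in X_t$.
\item $\sum_aa\,x_{t,v,a}=\sum_aa\,x_{t',v,a}$ for each tree edge $tt'$ and each $v\in X_t\cap X_{t'}$.
\item If $uv$ is assigned to $t$, then
\[\sum_{a,b}y_{t,a,b}=1,\qquad\sum_{a,b}a\,y_{t,a,b}=\sum_aa\,x_{t,u,a},\qquad\sum_{a,b}b\,y_{t,a,b}=\sum_bb\,x_{t,v,b}.\]
\end{enumerate}
By (i), each node selects a value for each vertex of its bag.
By (ii), all nodes select the same value for a vertex.
Finally, (iii) can be satisfied exactly if the selected pair lies in $R_{uv}$.
So the system is equivalent to the given instance.

We replace each equation by two inequalities, move all variables to the left, and rewrite each term $-c\,x$ as $c\,\bar x-c$.
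This gives inequalities of the required form.
The new bag of $t$ consists of the inequalities that contain a variable with first index $t$.
Each inequality lies in one bag or in two adjacent bags, and inequalities that share a variable share a bag.
Each bag has at most $2((k+1)+3(k+1)+3)=8k+14$ elements.
\end{proof}

\subsection{From Unary Inequalities to Edge Coloring}

The rest of this section proves Lemma~\ref{lem:second}.
We may assume that there is at least one inequality and one variable.
We set $q:=\max\{3,3M^*\}$, where $M^*$ is the largest sum of coefficients in an inequality.

\subsubsection{Gadgets and Ports}

A \emph{gadget} is a multigraph that may also have \emph{dangling edges}, which have only one end.
A \emph{coloring} of a gadget assigns colors from $[q]$ to all edges, including the dangling ones, so that the edges at each vertex have different colors.
A \emph{port} is an ordered pair of dangling edges.
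It is \emph{closed} in a coloring if both edges have the same color, and \emph{open} otherwise.

To \emph{plug} together two ports of different gadgets, we merge their first edges into one ordinary edge, and do the same with their second edges.
To \emph{cap} a dangling edge, we attach it to a new vertex of degree one.
Colorings of the parts that agree on the merged edges combine to a coloring of the whole.

\subsubsection{The Overall Construction}

We need one gadget for inequalities and one for variables.
For now, we only state their properties.

\begin{lemma}[Counter gadget]\label{lem:counter}
For $0\le\kappa\le M\le q/3$, there is a gadget with three vertices and $M$ ports that has the following properties.
\begin{description}[nosep]
\item[Soundness:] In every coloring, at most $\kappa$ ports are closed.
\item[Completeness:] For every set of at most $\kappa$ ports, there is a coloring in which exactly these ports are closed.
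\end{description}
\end{lemma}

\begin{lemma}[Variable gadget]\label{lem:variable}
For all $a^+,a^-\ge0$, there is a gadget with $a^+$ \emph{positive} and $a^-$ \emph{negative} ports that has the following properties.
\begin{description}[nosep]
\item[Soundness:] In every coloring, all positive ports are closed or all negative ports are closed.
\item[Completeness:] Every assignment of colors to the dangling edges in which the ports of one sign are all closed, and the ports of the other sign are all open, extends to a coloring.
\end{description}
The gadget has $O(q(a^++a^-+1))$ vertices, maximum degree $q$, and pathwidth at most $26$.
\end{lemma}

It is important that completeness in Lemma~\ref{lem:variable} holds for \emph{every} choice of the actual colors.
This allows us to color the counters independently of each other.

\paragraph{Assembling the multigraph.}
For each inequality $\sum_\ell a_\ell\,\ell\le\kappa$, we create a counter gadget with $M=\sum_\ell a_\ell$ ports and reserve $a_\ell$ of them for the literal $\ell$.
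For each variable $x$, we create a variable gadget.
It has one positive port for each counter port reserved for $x$, and one negative port for each counter port reserved for $\bar x$.
We plug the corresponding ports together and call the resulting multigraph $G^*$.

\begin{lemma}\label{lem:correct}
The multigraph $G^*$ is $q$-edge-colorable if and only if the inequalities have a solution.
\end{lemma}

\begin{proof}
Given a coloring, set $x=1$ if all positive ports of its gadget are closed, and $x=0$ otherwise.
By soundness of the variable gadgets, all ports reserved for a literal of value $1$ are closed.
So the left-hand side of an inequality is at most the number of closed ports of its counter, which is at most $\kappa$.

Given a solution, color each counter so that exactly the ports reserved for literals of value $1$ are closed.
At each variable gadget, the ports of one sign are then closed and those of the other sign are open.
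By completeness, the coloring extends to all variable gadgets.
\end{proof}

\subsubsection{Building the Gadgets}

\paragraph{The counter gadget.}
This gadget is a triangle with one side replaced by the ports.

\begin{proof}[Proof of Lemma~\ref{lem:counter}]
The vertices are $u,v,w$.
There are $M$ edges between $u$ and $w$, and $q-\kappa-M\ge M$ edges between $v$ and $w$.
Every port has one edge at $u$ and one edge at $v$.

The closed ports have pairwise different colors, and none of these colors appears at $w$.
Since $w$ has degree $q-\kappa$, at most $\kappa$ ports are closed.

For completeness, color the edges at $w$ with different colors.
The ports that should be closed receive different colors from the $\kappa$ colors missing at $w$.
For the other ports, the edges at $u$ receive different colors among those used on $vw$, and the edges at $v$ receive different colors among those used on $uw$.
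\end{proof}

\paragraph{The block.}
The variable gadget is built from the following \emph{blocks}.
Let $b,c\ge1$ with $b+c=q-1$.
The block $Q_b$ has the vertices $1,\dots,7$ and the multiplicities
\[\mu(12)=q-2,\qquad\mu(16)=\mu(23)=\mu(45)=1,\qquad\mu(37)=\mu(56)=b,\qquad\mu(34)=\mu(67)=c.\]
It has single dangling edges $y$, $z$, and $e$ at the vertices $1$, $2$, and $7$, respectively.
It also has a set $B$ of $b$ dangling edges at vertex $4$, and a set $C$ of $c$ dangling edges at vertex $5$ (see Figure~\ref{fig:block}).
Every vertex has degree $q$.
For $q=3$, this is Holyer's inverting component~\cite{Holyer}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=2pt},scale=0.95]
\foreach \i/\a in {1/120,2/60,3/0,4/300,5/240,6/180}{\node[v] (n\i) at (\a:2.2) {$\i$};}
\node[v] (n7) at (0,0) {$7$};
\draw[line width=2pt] (n1) -- node[above]{$q-2$} (n2);
\draw (n2) -- (n3);
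\draw (n4) -- (n5);
\draw (n6) -- (n1);
\draw[line width=2pt] (n3) -- node[right]{$c$} (n4);
\draw[line width=2pt] (n5) -- node[left]{$b$} (n6);
\draw[line width=2pt] (n3) -- node[above]{$b$} (n7);
\draw[line width=2pt] (n6) -- node[above]{$c$} (n7);
\draw (n1) -- (120:3.1) node[left]{$y$};
\draw (n2) -- (60:3.1) node[right]{$z$};
\draw (n7) -- (0,-1) node[below]{$e$};
\draw[line width=2pt] (n4) -- (300:3.1) node[right]{$B$};
\draw[line width=2pt] (n5) -- (240:3.1) node[left]{$C$};
\end{tikzpicture}
\caption{The block $Q_b$. Thin lines are single edges, and thick lines are bundles of edges.}
\label{fig:block}
\end{figure}

When the dangling edges are colored, we also write $y,z,e$ for their colors and $B,C$ for their sets of colors.

\begin{lemma}\label{lem:block}
An assignment of colors to the dangling edges of $Q_b$ extends to a coloring if and only if one of the following holds:
\begin{enumerate}[label=(\alph*),nosep]
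\item $y\in B$, and the sets $B\setminus\{y\}$, $C$, $\{z\}$, $\{e\}$ partition $[q]$;
\item $z\in C$, and the sets $C\setminus\{z\}$, $B$, $\{y\}$, $\{e\}$ partition $[q]$.
\end{enumerate}
In particular, exactly one of $y\in B$ and $z\in C$ holds in every coloring.
\end{lemma}

\begin{proof}
In a coloring, every color appears at each of the seven vertices, and hence on an odd number of dangling edges.
There are $q+2$ dangling edges.
So one color $\alpha$ appears on three of them, and every other color appears on exactly one.
If $\alpha$ appears on both $y$ and $B$, we get (a).
If it appears on both $z$ and $C$, we get (b).
Otherwise, $\alpha$ appears on $e$, on one of $y$ and $B$, and on one of $z$ and $C$.
We exclude the four possibilities.
\begin{itemize}
\item \emph{$\alpha$ appears on $y,C,e$.}
These edges cover all three neighbors $1,5,7$ of vertex $6$, so $\alpha$ cannot appear at $6$.
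\item \emph{$\alpha$ appears on $z,B,e$.}
In the same way, $\alpha$ cannot appear at vertex $3$.
\item \emph{$\alpha$ appears on $B,C,e$.}
The colors $y$ and $z$ are different, and each is on only one dangling edge.
Color $y$ must cover vertex $2$ by $23$, and then vertex $4$ by $45$.
Color $z$ must cover vertex $1$ by $16$, and then vertex $5$ by $45$.
But $45$ is a single edge.
\item \emph{$\alpha$ appears on $y,z,e$.}
The color of the edge $23$ is not $\alpha$, so its only dangling edge lies in $B$ or $C$.
This color must cover vertex $1$ by $16$.
Then both neighbors of vertex $7$ are covered, so it cannot appear at $7$.
\end{itemize}

For the converse, observe that the reflection $1\leftrightarrow2$, $3\leftrightarrow6$, $4\leftrightarrow5$ maps $Q_b$ to $Q_c$ and exchanges (a) and (b).
So we may assume (a).
The $b-1$ colors in $B\setminus\{y\}$ are each used on $\{12,37,56\}$, and the colors in $C\setminus\{y\}$ are each used on $\{12,34,67\}$.
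Exactly one of $y=e$, $y=z$, and $y\in C$ holds, and the remaining colors are used as follows.
\begin{center}
\begin{tabular}{l|lll}
case & color $y$ & color $z$ & color $e$\\\hline
$y=e$ & $23,\ 56$ & $16,\ 37,\ 45$ & (same as $y$)\\
$y=z$ & $37,\ 56$ & (same as $y$) & $16,\ 23,\ 45$\\
$y\in C$ & $23,\ 67$ & $16,\ 37,\ 45$ & $12,\ 34,\ 56$
\end{tabular}
\end{center}
Together with its dangling edges, each color covers every vertex exactly once.
The set $C\setminus\{y\}$ has $c$ elements in the first two cases and $c-1$ in the third.
So in each case, $12$ is used $b+c-1=q-2$ times, $37$ and $56$ are used $b$ times, $34$ and $67$ are used $c$ times, and $16$, $23$, and $45$ are used once.
\end{proof}

\paragraph{The inverter.}
Leven and Galil~\cite{LG} extended Holyer's reduction to any number of colors.
The next gadget should be seen as a version of their inverting component, and we do not claim it as new.
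We give a full proof because we need its exact behavior and a width bound that does not depend on $q$.

Take the blocks $Q_1,\dots,Q_{q-2}$, and denote the dangling edges of $Q_i$ by $y_i,z_i,e_i,B_i,C_i$.
Cap every $e_i$.
For $i<q-2$, merge $z_i$ and $y_{i+1}$ into one edge, and attach all edges of $C_i$ and $B_{i+1}$ to a new \emph{link vertex}.
This vertex has degree $(q-1-i)+(i+1)=q$.
The sets $B_1$ and $C_{q-2}$ are single edges.
So the resulting \emph{inverter} has two ports, $(y_1,B_1)$ and $(z_{q-2},C_{q-2})$.

\begin{lemma}\label{lem:inverter}
An assignment of colors to the four dangling edges of the inverter extends to a coloring if and only if exactly one port is closed.
\end{lemma}

\begin{proof}
In a coloring, the link vertices ensure that $B_{i+1}=[q]\setminus C_i$.
By Lemma~\ref{lem:block},
\[y_i\in B_i\iff z_i\notin C_i\iff y_{i+1}\in B_{i+1}.\]
Hence $y_1\in B_1$ if and only if $z_{q-2}\notin C_{q-2}$.
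That is, exactly one port is closed.

For the converse, reversing the chain and reflecting every block exchanges the two ports.
So suppose that both edges of the first port have color $\alpha$, and that $z_{q-2}=\beta$ and $C_{q-2}=\{\gamma\}$ with $\beta\ne\gamma$.
Let $d_1,\dots,d_{q-2}$ be the colors other than $\beta$ and $\gamma$.
For all $i$, we set
\[e_i=d_i,\qquad z_i=\beta,\qquad C_i=\{d_{i+1},\dots,d_{q-2},\gamma\}.\]
For $i\ge2$, we set $y_i=\beta$ and $B_i=\{d_1,\dots,d_{i-1},\beta\}$.
Then $B_{i+1}=[q]\setminus C_i$, as the link vertices require.
For every $i\ge1$, we have $y_i\in B_i$ and $B_i\setminus\{y_i\}=\{d_1,\dots,d_{i-1}\}$.
So condition (a) of Lemma~\ref{lem:block} holds in every block.
\end{proof}

A \emph{buffer} consists of two inverters plugged together.
By Lemma~\ref{lem:inverter}, an assignment of colors to its two remaining ports extends to a coloring if and only if both are closed or both are open.
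Thus a buffer passes on the state of a port, but no information about its colors.

\paragraph{The splitter.}
Take a copy of $Q_1$, and let $y'$ be the only edge of $B$.
Attach the $q-2$ edges of $C$ to a new vertex that has two further dangling edges $p$ and $p'$.
We call this gadget a \emph{fork}.
Its \emph{input} is the port $(z,p)$, and its \emph{outputs} are the ports $(y,y')$ and $(e,p')$.
A \emph{splitter} is a fork with a buffer plugged into each of its three ports.
The free ends of the buffers are the input and the outputs of the splitter.

\begin{lemma}\label{lem:splitter}
If the input of a splitter is closed in a coloring, then both outputs are closed.
Every assignment of colors to its dangling edges in which the three ports are all closed or all open extends to a coloring.
\end{lemma}

\begin{proof}
Because of the buffers, it suffices to prove the first statement for the fork, and to find one coloring of the fork of each of the two kinds.

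In a coloring of the fork, we have $C=[q]\setminus\{p,p'\}$.
If $z=p$, then $z\notin C$, so condition (a) of Lemma~\ref{lem:block} holds.
This gives $y=y'$ and $\{z,e\}=\{p,p'\}$, and hence $e=p'$.

Now let $p=1$, $p'=2$, and $C=\{3,\dots,q\}$.
The choice $z=1$, $e=2$, $y=y'=1$ satisfies (a) and closes all ports.
The choice $z=3$, $e=1$, $y=2$, $y'=3$ satisfies (b) and opens all ports.
\end{proof}

\paragraph{The variable gadget.}
We now have all the parts.

\begin{proof}[Proof of Lemma~\ref{lem:variable}]
Start with one inverter.
To one of its ports, attach a chain of $a^+$ splitters: the input of the first is plugged into this port, and the input of each later one is plugged into the second output of its predecessor.
The first outputs of these splitters are the positive ports.
Cap both edges of the port that is left over.
In the same way, attach a chain of $a^-$ splitters to the other port of the inverter, which gives the negative ports.

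In a coloring, one port of the inverter is closed.
By Lemma~\ref{lem:splitter}, all ports on that side are closed, which proves soundness.
For completeness, color the internal and capped ports in any way that makes them closed on one side and open on the other, in agreement with the given assignment.
Lemmas~\ref{lem:inverter} and~\ref{lem:splitter} extend this to a coloring.

The bounds on the size and the degree are immediate.
To bound the pathwidth, partition the vertices into \emph{pieces}.
A piece is a fork, or the two caps of a port, or a block of an inverter together with the cap of its edge $e$ and the following link vertex, if there is one.
Each piece has at most nine vertices.
Contracting every piece gives a tree that consists of a main path and some pendant paths, namely the buffers leading to the positive and negative ports.
Such a tree has a path decomposition with bags of size at most three: walk along the main path, and keep the current vertex in the bag while traversing its pendant path.
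Expanding the pieces gives bags of size at most $27$.
\end{proof}

\subsubsection{Size and Width}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
By Lemma~\ref{lem:correct}, the instance $(G^*,q)$ is equivalent to the given one.
The vertices of a counter have degree at most $q$, so the maximum degree of $G^*$ is exactly $q$.
Since the coefficients are written in unary, both $q$ and the number of vertices are polynomially bounded.
Hence so is the number of edges.

In the given decomposition, we replace each inequality by the three vertices of its counter.
For each variable $x$, the inequalities containing $x$ form a clique of the constraint graph, and so they lie in a common bag $X$.
All neighbors of the gadget of $x$ belong to the counters of these inequalities.
We replace the node of $X$ by a path of copies of this node, and add the bags of the path decomposition from Lemma~\ref{lem:variable} to consecutive copies.
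Different variables use disjoint sets of copies.
The result is a decomposition of $G^*$ with bags of size at most $3(k+1)+27$, and it is a path decomposition if the given one is.

Every vertex, edge, and bag is described by a constant number of indices of polynomial size.
So the whole output can be produced in logarithmic space.
\end{proof}

\section{Conclusion}

We have classified \EC\ on multigraphs of bounded treewidth.
The problem is polynomial-time solvable for every fixed treewidth, even with multiplicities in binary.
Unlike on simple graphs, it is not fixed-parameter tractable unless $\cls{FPT}=\cls{W}[1]$: it is \cls{XALP}-complete for treewidth and \cls{XNLP}-complete for pathwidth.

The optimal exponent remains open.
Our algorithm stores $2^{\tw+1}$ counters per bag, whereas our reduction sends only $O(\tw)$ numbers through a bag.
Is there an algorithm with running time $f(\tw)N^{\tw^{O(1)}}$?

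Finally, an inverter contains a path of length $\Omega(q)$ and $\Omega(q)$ disjoint cycles.
So our reduction says nothing about more restrictive parameters.
Is \EC\ on multigraphs fixed-parameter tractable parameterized by the treedepth, or by the feedback vertex set number, of the underlying simple graph?

\end{document}
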